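# Strange divisibility by induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Klyachko–Mkrtchyan divisibility theorem for sets of homomorphisms, with no finiteness assumptions. The proof is an induction that uses nothing beyond the orbit–stabiliser formula.

## 0. Introduction

An old result of Solomon [Solo69] on equations in groups has the following extension.

**Gordon–Rodriguez-Villegas Theorem** [GRV12]. *If a finitely generated group $F$ maps onto $\mathbb Z$, then $|G|$ divides $|\mathrm{Hom}(F,G)|$ for every group $G$.*

Klyachko and Mkrtchyan [KM17] proved much more: a set of homomorphisms $F\to G$ has cardinality divisible by the order of a subgroup $H\subseteq G$ as soon as it is closed under two operations associated with $H$. We state their theorem in Section 1, recall two of its consequences in Section 2, and prove it in Section 3.

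The proof in [KM17], which develops an argument from [KM14], sorts homomorphisms by their *tails*. The tail of $\varphi$ consists of the restriction of $\varphi$ to the kernel of $F\to\mathbb Z$ and the whole family of cosets $\varphi(f)H$, $f\in F$. For $F=\mathbb Z$, this idea goes back to Brauer [Bra69]; see also [SaAs07]. The later versions of the theorem known to us either use tails again ([KR20], [Khu25]) or are deduced from the original theorem ([BKV19], [BK20]). To count with tails, one checks that

- the stabiliser of a tail is a certain subgroup of $H$, the *core*;
- twisting a homomorphism by an element of the core changes none of the cosets $\varphi(f)H$;
- conversely, any two homomorphisms with a common tail differ by such a twist (this is the main computation);
- homomorphisms with conjugate tails have cores of the same order.

Our proof needs none of these four facts. We keep **one** coset in place of the whole family, and we do not try to find the sizes or stabilisers of the resulting classes in general. Instead, we observe that

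> *each class, together with its own stabiliser, satisfies the hypotheses of the theorem again.*

Induction then leaves only the classes stabilised by all of $H$, and such a class is just a coset of $H$. An infinite $H$ is handled by a separate short estimate. Unlike [KM17], we do not describe an explicit partition into sets of size $|H|$; the theorem does not call for one.

The idea of letting $H$ permute classes of homomorphisms is taken from the papers cited above. Induction through centralisers is also a familiar device in results of Frobenius type; see, e.g., [Hall36] and, for a recent instance, [Sab26]. What appears to be new is the choice of classes and the observation displayed above.

**Notation.** We write $x^y=y^{-1}xy$. The centraliser of a set $X\subseteq G$ is $C(X)$, and $G'$ is the commutator subgroup. Groups may be infinite. As in [KM17], a cardinal $\mu$ divides a cardinal $\nu$ if $\nu=\mu\lambda$ for some cardinal $\lambda$.

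## 1. Main Theorem

Let $F$ be an *indexed* group, i.e. a group with a fixed epimorphism $\deg\colon F\to\mathbb Z$. Put $K=\ker\deg$ and choose $t\in F$ of degree one. Then $F=\langle t\rangle\ltimes K$, so a homomorphism from $F$ is determined by its restriction to $K$ and its value at $t$.

A homomorphism $\varphi\colon F\to G$ can be modified in two ways.

- For $h\in G$, the *conjugate* $\varphi^h$ is the homomorphism $f\mapsto\varphi(f)^h$.
- For $h\in C(\varphi(K))$, the *twist* $\varphi*h$ is the homomorphism that agrees with $\varphi$ on $K$ and sends $t$ to $\varphi(t)h$.

The twist exists because $\langle t\rangle$ is infinite cyclic and the elements $\varphi(t)h$ and $\varphi(t)$ act on $\varphi(K)$ by conjugation in the same way. It does not depend on the choice of $t$, since it sends every degree-one element $tk$, $k\in K$, to $\varphi(t)h\varphi(k)=\varphi(tk)h$.

The *$\varphi$-core* of a subgroup $H\subseteq G$ is
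$$
H_\varphi=C(\varphi(K))\cap\bigcap_{f\in F}H^{\varphi(f)}.
$$

**Main Theorem** [KM17]. *Suppose that $F$ is an indexed group, $H$ is a subgroup of a group $G$, and a set $\Phi\subseteq\mathrm{Hom}(F,G)$ satisfies the following conditions.*

I. *$\varphi^h\in\Phi$ whenever $\varphi\in\Phi$ and $h\in H$.*

II. *$\varphi*h\in\Phi$ whenever $\varphi\in\Phi$ and $h\in H_\varphi$.*

*Then $|H|$ divides $|\Phi|$.*

## 2. Applications

The statements in this section are from [KM17]. They illustrate the two conditions and are not used in Section 3. The choice $\Phi=\mathrm{Hom}(F,G)$, $H=G$ gives the Gordon–Rodriguez-Villegas Theorem. In the next two proofs, $F$ is a free group whose free generators all have degree one.

**Corollary on Generating Tuples.** *For any group $G$ and any $n\geqslant1$, the order of $G'$ divides the number of generating $n$-tuples of $G$.*

**Proof.** Let $F$ have rank $n$, let $\Phi$ consist of the epimorphisms $F\to G$, and let $H=G'$. Condition I is clear. A twist of $\varphi\in\Phi$ by an element of $H_\varphi$ agrees with $\varphi$ on $F'\subseteq K$, so its image contains $\varphi(F')=G'$. It also agrees with $\varphi$ modulo $G'$, so it is surjective. This gives Condition II. ∎

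**Corollary on Pythagorean Triples.** *If $R^*$ is the group of units of an associative ring with unity, then $|R^*|$ divides the number of solutions to $x^2+y^2=z^2$ in $R^*$.*

**Proof.** Let $F$ have basis $x,y,z$, and let $G=H=R^*$. The solutions correspond to the homomorphisms $\varphi\colon F\to G$ with $\varphi(x^2z^{-2})+\varphi(y^2z^{-2})=1$. Conjugation preserves this equality. Twisting does too, because $x^2z^{-2}$ and $y^2z^{-2}$ lie in $K$. ∎

## 3. Proof of the main theorem

**Finite $H$.** We use induction on $|H|$, for all sets $\Phi$ at once. Divide $\Phi$ into *blocks*, putting $\varphi$ and $\psi$ in the same block when
$$
\varphi|_K=\psi|_K\qquad\text{and}\qquad\varphi(t)^{-1}\psi(t)\in H.
$$
Conjugation by elements of $H$ preserves this equivalence relation and, by Condition I, the set $\Phi$. So $H$ permutes the blocks. If a block $B$ has stabiliser $S\subseteq H$, then the blocks in its orbit contain $|H:S|\cdot|B|$ homomorphisms altogether. Hence it suffices to show that $|S|$ divides $|B|$.

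*Case 1: $S\ne H$.* The set $B$ and the subgroup $S$ satisfy Condition I by the definition of $S$. They also satisfy Condition II: if $\varphi\in B$ and $s\in S_\varphi$, then $\varphi*s$ lies in $\Phi$ because $S_\varphi\subseteq H_\varphi$, and it lies in the block of $\varphi$ because $s\in H$. By induction, $|S|$ divides $|B|$.

*Case 2: $S=H$* (this includes the base of the induction). Take $\varphi\in B$. For every $h\in H$, the homomorphisms $\varphi$ and $\varphi^h$ lie in the same block, i.e.
$$
h\in C(\varphi(K))\qquad\text{and}\qquad\varphi(t)^{-1}h^{-1}\varphi(t)\,h\in H.
$$
Thus $\varphi(K)$ centralises the finite group $H$ and $\varphi(t)$ normalises it, whence $H_\varphi=H$. By Condition II, the injection $B\to\varphi(t)H$, $\psi\mapsto\psi(t)$, is onto. Therefore $|B|=|H|=|S|$.

**Infinite $H$.** We may assume that $\Phi$ contains some $\varphi$. Put $D=H\cap C(\varphi(F))$, a subgroup of $H_\varphi$. The set $\Phi$ contains $|H:D|$ distinct conjugates of $\varphi$ by Condition I, and $|D|$ distinct twists of $\varphi$ by Condition II. Since $H$ is infinite, $|H|=\max(|H:D|,|D|)\leqslant|\Phi|$, and so $|\Phi|=|H|\cdot|\Phi|$. ∎
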